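\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Mech}{Mechanism}

\newcommand{\COST}{\mathit{COST}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\SC}{\mathit{SC}}

\title{Strategyproof Mechanism for Two Heterogeneous Facilities with Optimal Approximation Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two facilities on a line and agents with public locations. Each agent privately accepts one facility or both, and pays the distance to the nearest facility he accepts. We give a deterministic strategyproof mechanism whose social cost is at most twice the optimum. This improves the ratio $2.75$ of Li, Lu, Yao and Zhang and matches the known lower bound of $2$. We also prove their conjecture that the exact ratio of their own mechanism is $1+\sqrt2$, and show that this upper bound holds in every metric space. For any fixed number $k\ge3$ of facilities, we show that the best ratio for $n$ agents is $\Theta(n)$ even if randomization is allowed.
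\end{abstract}

\section{Introduction}

In a facility location game, a planner places facilities using information reported by agents. The planner wants a small total cost and cannot use payments, so the placement rule itself must remove every incentive to lie. Such a rule is called strategyproof. Procaccia and Tennenholtz \cite{PT} proposed to measure the resulting loss of efficiency by the approximation ratio.

This paper concerns the optional preference model of Yuan et al.\ \cite{Yuan}. The two facilities are different, and an agent may be willing to use the first, the second, or either. Locations are known to the planner, while the acceptable sets are private. For deterministic mechanisms on a line, Yuan et al.\ proved a lower bound of $2$ and an upper bound of $n/2+1$.

Li, Lu, Yao and Zhang \cite{LLYZ} obtained the first constant ratio. Their mechanism fixes two sites from the locations alone, and then uses the reports to put each facility at one of these sites. The sites are an optimal solution for agents who accept everything. They proved that the ratio of this mechanism lies between $1+\sqrt2$ and $2.75$, and conjectured that $1+\sqrt2$ is the truth. To our knowledge, $2.75$ has remained the best upper bound for the problem.

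\subsection{Our Contribution}

Our main result closes the gap: \emph{the best approximation ratio of a deterministic strategyproof mechanism for two facilities on a line is exactly $2$} (Theorems \ref{thm:main} and \ref{thm:lower}).

We keep the two-step form of \cite{LLYZ}, but we choose different sites. This is necessary, since their sites cannot give a ratio below $1+\sqrt2$. Our sites start at the two terciles of the location profile. They cut the line into three regions, and in each region we add up the distances from the agents to the nearer site. If one outer region has a larger total than the other two together, we slide both sites towards it until equality holds. During the slide, the middle region keeps about as many agents as the opposite outer region. These two kinds of balance, one of distances and one of head counts, give the ratio $2$ for all preference profiles at once.

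We prove two further results.
\begin{itemize}
\item The conjecture of \cite{LLYZ} is true, and the upper bound $1+\sqrt2$ holds in every metric space (Theorem \ref{thm:metric}). If the sites are only $\alpha$-approximate for agents who accept everything, the ratio is at most $(1+\sqrt2)(1+\alpha)/2$. The previous bound was $1+2\alpha$ \cite{LLYZ20}.
\item For $k\ge3$ facilities on a line, even randomized strategyproof mechanisms have ratio at least $(n-4)/6$ (Theorem \ref{thm:klower}). A deterministic mechanism achieves $4^kn/3$ on all location profiles (Theorem \ref{thm:kupper}).
\end{itemize}

\subsection{Related works}

For one facility on a line with private locations, the median rule is strategyproof and optimal \cite{Moulin}. For two identical facilities, Lu et al.\ \cite{LSWZ} proved a linear lower bound for deterministic mechanisms and gave a randomized mechanism with ratio $4$. Aziz, Mackenzie and Suzuki \cite{AMS} recently obtained a randomized mechanism with constant ratio for three identical facilities.

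Serafino and Ventre \cite{SV} introduced heterogeneous facilities, with an agent paying the sum of the distances to the facilities he wants. The deterministic ratio for their discrete line model was settled by Kanellopoulos and Voudouris \cite{KV}. The cost used here comes from \cite{Yuan}; the journal version \cite{Chen} also has a lower bound of $3/2$ for randomized mechanisms.

The closest work is \cite{LLYZ} and its conference version \cite{LLYZ20}. We take three things from it: the rule that chooses among four placements on two fixed sites, the strategyproofness of that rule, and the reduction to agents who accept a single facility.

For $k\ge3$ facilities, Sha et al.\ \cite{Sha} proved a lower bound of $n/4$ for deterministic mechanisms. They also gave a $(2n+1)$-approximate mechanism, stated for well-separated agents. The linear behavior of deterministic mechanisms is thus their discovery. Section \ref{sec:k} adds a lower bound against randomized mechanisms, and an upper bound with no separation assumption but with a constant that depends on $k$.

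\section{Preliminaries}

There are $n$ agents at public locations $x_1\le\dots\le x_n$ on the real line. Agent $i$ has a private nonempty set $p_i\subseteq\{F_1,F_2\}$. When $F_1$ and $F_2$ are placed at $y_1$ and $y_2$, his cost is $\min_{j:F_j\in p_i}|x_i-y_j|$. The social cost $\SC(y_1,y_2)$ is the sum of these costs, and $\OPT$ is its minimum over $\mathbb R^2$. A mechanism maps the locations and the reported sets to a placement. It is deterministic unless we say otherwise.

\begin{Def}[strategyproof]
A mechanism is strategyproof if, whatever the other agents report, no agent can lower his true cost by reporting a set other than his own.
\end{Def}

\begin{Def}[approximation ratio]
A mechanism has ratio at most $\rho$ if the social cost $\COST$ of its output satisfies $\COST\le\rho\cdot\OPT$ on every instance.
\end{Def}

The definitions extend directly to a metric space $(X,d)$ and to $k$ facilities. For randomized mechanisms, both definitions use expected costs.

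\section{Our Strategyproof Mechanism}

\subsection{The mechanism}

The second step of our mechanism is the following rule from \cite{LLYZ}.

\begin{Mech}[two-site rule]\label{mech:sites}
Let $a,b$ be two sites that do not depend on the reports. Among $(a,a)$, $(a,b)$, $(b,a)$, $(b,b)$, output the first placement that minimizes the reported social cost.
\end{Mech}

To describe the first step, let $a\le b$ and put $\delta(x)=\min\{|x-a|,|x-b|\}$. The sites determine three closed regions
\[
I_L=(-\infty,a],\qquad I_M=[a,b],\qquad I_R=[b,\infty).
\]
For $J\in\{L,M,R\}$, let $\bar n_J$ be the number of agents in $I_J$, let $n_J$ be the number in the interior of $I_J$, and let
\[
D_J=\sum_{i:\,x_i\in I_J}\delta(x_i).
\]
An agent located at a site contributes nothing to any $D_J$. We use the convention $x_j=x_n$ for $j>n$.

\begin{Mech}\label{mech:main}
Let $h=\lceil n/3\rceil$, and start with $a=x_h$ and $b=x_{n+1-h}$.
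\begin{enumerate}
\item If $|D_L-D_R|\le D_M$, keep these sites.
\item If $D_R>D_L+D_M$, perform rounds $i=h,h+1,\dots$. In round $i$, first move $b$ continuously to $x_{2i+1}$, and then move $a$ continuously to $x_{i+1}$. Stop at the first moment at which $D_R=D_L+D_M$.
\item If $D_L>D_M+D_R$, perform the mirror image of case 2.
\end{enumerate}
Run Mechanism \ref{mech:sites} on the resulting sites.
\end{Mech}

The next definition lists everything that the analysis needs to know about the sites.

\begin{Def}[balanced]
A pair $a\le b$ is balanced if the following four conditions hold.
\begin{itemize}
\item[(B1)] $\bar n_M\ge\max\{n_L,n_R\}$.
\item[(B2)] $|D_L-D_R|\le D_M$.
\item[(B3)] $n_M\le\bar n_R$ or $D_R=D_L+D_M$.
\item[(B4)] $n_M\le\bar n_L$ or $D_L=D_M+D_R$.
\end{itemize}
\end{Def}

\begin{Lem}\label{lem:balanced}
Mechanism \ref{mech:main} terminates, can be run in polynomial time, and chooses a balanced pair.
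\end{Lem}

\begin{proof}
We have $3h-2\le n\le3h$. At the starting pair, therefore,
\[
n_L,n_R\le h-1,\qquad \bar n_M\ge n-2h+2\ge h,\qquad n_M\le h\le\min\{\bar n_L,\bar n_R\}.
\]
So in case 1 the pair is balanced. By symmetry, it remains to treat case 2.

Since $2h-1\le n+1-h\le2h+1$, round $i$ begins with $a=x_i$ and $x_{2i-1}\le b\le x_{2i+1}$. Both sites only move to the right, and $a\le b$ throughout. The quantity
\[
D_R-D_L-D_M=\sum_{q=1}^n\max\{-|x_q-a|,\ x_q-b\}
\]
is continuous. It is positive at the start and nonpositive when $b=x_n$. Hence the process stops, and no move begins once $b=x_n$. There are $O(n)$ moves, and on each the quantity is piecewise linear with $O(n)$ pieces. So its first zero can be found in polynomial time.

Suppose the process stops in round $i$. If it stops during the first move, then $2i-1<n$ and agents $i,\dots,2i-1$ lie in $[a,b]$. If it stops during the second move, then $2i+1<n$ and agents $i+1,\dots,2i+1$ lie in $[a,b]$. Either way $\bar n_M\ge i$.

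Moreover $x_i\le a\le x_{i+1}$ and $x_{n+1-h}\le b\le x_{2i+1}$. These inequalities give
\[
n_L\le i\le\bar n_L,\qquad n_M\le i,\qquad n_R\le h-1<i.
\]
Thus (B1) and (B4) hold. The stopping condition $D_R=D_L+D_M$ gives (B2) and (B3).
\end{proof}

\subsection{Strategyproofness}

The argument of \cite{LLYZ} does not depend on how the sites are obtained from the locations. We include a short proof for completeness.

\begin{Thm}[\cite{LLYZ}]\label{thm:sp}
Mechanism \ref{mech:sites} is strategyproof in every metric space. In particular, Mechanism \ref{mech:main} is strategyproof.
\end{Thm}

\begin{proof}
Fix an agent, and let $c$ and $c+w$, with $w\ge0$, be his distances to the two sites. For any report and any of the four placements, his reported cost is $c$ or $c+w$. Let $W(o)$ be the total reported cost of the other agents under placement $o$.

Suppose that the truth yields $o$, that a lie yields $o'$, and that the lie is profitable. Then his true cost is $c+w$ under $o$ and $c$ under $o'$. As $o$ is optimal for the truthful profile, $W(o)+w\le W(o')$. It follows that $o$ is at least as good as $o'$ for every report of this agent. As $o'$ is optimal after the lie, $W(o')\le W(o)+w$.

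So $W(o')=W(o)+w$, and $o$ and $o'$ are tied in both profiles. The fixed order cannot select $o$ in one profile and $o'$ in the other.
\end{proof}

\section{Analysis on the approximation ratio}

Section \ref{sec:prep} reduces the analysis to inequalities about a single agent. Section \ref{sec:two} proves the ratio $2$, and Section \ref{sec:lower} recalls why it cannot be improved. Section \ref{sec:metric} determines the ratio of the mechanism of \cite{LLYZ}.

\subsection{Preparation}\label{sec:prep}

Fix an instance and an optimal placement $(t_1,t_2)$. Assign each agent to a nearest acceptable facility in this placement, and let $S_j$ be the set of agents assigned to $F_j$. Then $\OPT=\sum_j\sum_{i\in S_j}|x_i-t_j|$.

Let $\lambda_1,\lambda_2\in[0,1]$. Imagine placing $F_j$ at $b$ with probability $\lambda_j$ and at $a$ otherwise, and serving $S_j$ by $F_j$. Mechanism \ref{mech:sites} picks the best of the four placements, so
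\begin{equation}\label{eq:mix}
\COST\le\sum_{j=1}^2\sum_{i\in S_j}\bigl((1-\lambda_j)|x_i-a|+\lambda_j|x_i-b|\bigr).
\end{equation}
Put $\Delta=\COST-2\,\OPT$ and
\[
v_j(x)=(1-\lambda_j)|x-a|+\lambda_j|x-b|-2|x-t_j|,\qquad v(x)=\max\{v_1(x),v_2(x)\}.
\]
Then, for every choice of $\lambda_1$ and $\lambda_2$,
\begin{equation}\label{eq:point}
\Delta\le\sum_{i=1}^n v(x_i).
\end{equation}
The right-hand side depends on the preferences only through $t_1$ and $t_2$. Renaming the facilities if necessary, we assume $t_1\le t_2$.

Our first bound uses no information about head counts.

\begin{Lem}\label{lem:regions}
Let $\mathcal J\subseteq\{L,M,R\}$ and suppose $t_1,t_2\in\bigcup_{J\in\mathcal J}I_J$. Then
\[
\Delta\le\sum_{J\in\mathcal J}D_J-\sum_{J\notin\mathcal J}D_J.
\]
\end{Lem}

\begin{proof}
Choose $\lambda_j\in\{0,1\}$ so that $F_j$ goes to a site nearest to $t_j$. The triangle inequality gives $v_j(x)\le\delta(t_j)-|x-t_j|$. This is at most $\delta(x)$ for every $x$.

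If $x$ is in the interior of $I_J$ with $J\notin\mathcal J$, then a site lies between $x$ and $t_j$, possibly at $t_j$. Hence $|x-t_j|\ge\delta(x)+\delta(t_j)$, and $v_j(x)\le-\delta(x)$. Now apply \eqref{eq:point}.
\end{proof}

\subsection{Analysis of the approximation ratio of 2}\label{sec:two}

Lemma \ref{lem:regions} alone does not handle all positions of $t_1$ and $t_2$. The next three lemmas use head counts to cover the remaining ones.

\begin{Lem}\label{lem:LR}
If $t_1\le a\le b\le t_2$ and $\bar n_M\ge\max\{n_L,n_R\}$, then $\Delta\le|D_L-D_R|-D_M$.
\end{Lem}

\begin{proof}
Take $\lambda_1=0$ and $\lambda_2=1$. Let $u_1=a-t_1$ and $u_2=t_2-b$. For $x\ge a$ we have
\[
v_1(x)=-(x-a)-2u_1\le-\delta(x)-2u_1.
\]
For $x<a$ we have
\[
v_1(x)=-\delta(x)+2\bigl(|x-a|-|x-t_1|\bigr)\le-\delta(x)+2\min\{\delta(x),u_1\}.
\]
The mirror images of these bounds hold for $v_2$. By symmetry, assume $u_1\le u_2$. Then
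\[
v(x)\le
\begin{cases}
-\delta(x)+2u_1,&x<a,\\
-\delta(x)-2u_1,&a\le x\le b,\\
\delta(x),&x>b.
\end{cases}
\]
By \eqref{eq:point}, $\Delta\le D_R-D_L-D_M+2u_1(n_L-\bar n_M)\le D_R-D_L-D_M$.
\end{proof}

In the next two lemmas $a<b$, so we may translate and scale the line to have $a=0$ and $b=1$. If $t_j\in[0,1]$, direct computation gives
\begin{equation}\label{eq:outside}
v_j(x)=
\begin{cases}
\lambda_j-2t_j-\delta(x),&x\le0,\\
-(1+\lambda_j-2t_j)-\delta(x),&x\ge1.
\end{cases}
\end{equation}

\begin{Lem}\label{lem:LM}
If $a<b$, $t_1\le a\le t_2\le b$ and $n_M\le\bar n_R$, then $\Delta\le D_L-D_M-D_R$.
\end{Lem}

\begin{proof}
Take $\lambda_1=0$ and $\lambda_2=\min\{1,2t_2\}$. Let
\[
\kappa=1+\lambda_2-2t_2=\min\{1,\,2-2t_2\}\in[0,1].
\]
We claim that
\begin{equation}\label{eq:LM}
v(x)\le
\begin{cases}
\delta(x),&x\le0,\\
\kappa-\delta(x),&0<x<1,\\
-\kappa-\delta(x),&x\ge1.
\end{cases}
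\end{equation}

First consider $v_1$. For $x\le0$ we have $v_1(x)\le|x|=\delta(x)$. For $x\ge0$ we have $v_1(x)\le-x$, because $t_1\le0$. This is at most $-\delta(x)$ on $(0,1)$, and it equals $-1-\delta(x)$ on $[1,\infty)$. So $v_1$ obeys \eqref{eq:LM}.

Now consider $v_2$. The first and third bounds follow from \eqref{eq:outside} and $\lambda_2\le2t_2$. Let $0<x<1$. If $t_2\le1/2$, then $\kappa=1$ and
\[
v_2(x)+\delta(x)\le\max\{x,1-x\}+\min\{x,1-x\}=\kappa.
\]
If $t_2>1/2$, then $\lambda_2=1$ and
\[
v_2(x)+\delta(x)\le2(1-x)-2|x-t_2|\le2(1-t_2)=\kappa.
\]
This proves \eqref{eq:LM}. Summing over the agents gives $\Delta\le D_L-D_M-D_R+\kappa(n_M-\bar n_R)$, and the last term is nonpositive.
\end{proof}

\begin{Lem}\label{lem:MM}
If $a<b$, $a\le t_1\le t_2\le b$ and $n_M\le\min\{\bar n_L,\bar n_R\}$, then $\Delta\le0$.
\end{Lem}

\begin{proof}
\textbf{Case 1.} $t_2-t_1\le1/2$. Let $\gamma=\max\{0,2t_2-1\}$. Then $\gamma\in[0,1]$ and $2t_2-1\le\gamma\le2t_1$, so we may take $\lambda_j=2t_j-\gamma\in[0,1]$ for both $j$.

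By \eqref{eq:outside}, $v(x)\le-\gamma$ for $x\le0$ and $v(x)\le-(1-\gamma)$ for $x\ge1$. On $(0,1)$ we have $v(x)\le1$. Hence
\[
\Delta\le n_M-\gamma\bar n_L-(1-\gamma)\bar n_R\le0.
\]

\textbf{Case 2.} $t_2-t_1>1/2$. Take $\lambda_1=0$ and $\lambda_2=1$. By \eqref{eq:outside},
\begin{align*}
v(x)&\le\max\{-2t_1,\ 1-2t_2\}=-2t_1&&\text{for }x\le0,\\
v(x)&\le\max\{2t_1-1,\ -2(1-t_2)\}=-2(1-t_2)&&\text{for }x\ge1.
\end{align*}
On $(0,1)$ we have $v_1(x)=x-2|x-t_1|\le t_1$, and likewise $v_2(x)\le1-t_2$. Hence
\[
\Delta\le(t_1+1-t_2)\,n_M-2t_1\bar n_L-2(1-t_2)\bar n_R\le0.\qedhere
\]
\end{proof}

\begin{Thm}\label{thm:main}
On any balanced pair of sites, Mechanism \ref{mech:sites} satisfies $\COST\le2\,\OPT$. Consequently, Mechanism \ref{mech:main} is a deterministic, strategyproof, polynomial-time mechanism with ratio at most $2$.
\end{Thm}

\begin{proof}
We show that $\Delta\le0$ wherever $t_1\le t_2$ lie.

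\textbf{Case 1.} Both lie in $I_L$, or both lie in $I_R$. Lemma \ref{lem:regions} gives $\Delta\le|D_L-D_R|-D_M$, which is nonpositive by (B2).

\textbf{Case 2.} $t_1\in I_L$ and $t_2\in I_R$. By (B1), Lemma \ref{lem:LR} applies, and (B2) gives $\Delta\le0$.

If $a=b$, these two cases are exhaustive. So assume $a<b$ from now on.

\textbf{Case 3.} $t_1\in I_L$ and $t_2\in I_M$. If $D_R=D_L+D_M$, then Lemma \ref{lem:regions} gives $\Delta\le D_L+D_M-D_R=0$. Otherwise $n_M\le\bar n_R$ by (B3), and Lemma \ref{lem:LM} and (B2) give $\Delta\le0$.

\textbf{Case 4.} $t_1\in I_M$ and $t_2\in I_R$. This is the mirror image of Case 3, with (B4) in place of (B3).

\textbf{Case 5.} Both lie in $I_M$. If $D_R=D_L+D_M$ or $D_L=D_M+D_R$, then $D_M\le D_L+D_R$, and Lemma \ref{lem:regions} gives $\Delta\le0$. Otherwise (B3) and (B4) give $n_M\le\min\{\bar n_L,\bar n_R\}$, and Lemma \ref{lem:MM} applies.

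The second statement follows from Lemma \ref{lem:balanced} and Theorem \ref{thm:sp}.
\end{proof}

\subsection{A matching lower bound}\label{sec:lower}

The following bound is due to Yuan et al. We give a proof so that the optimality of Mechanism \ref{mech:main} can be checked here.

\begin{Thm}[\cite{Yuan}]\label{thm:lower}
No deterministic strategyproof mechanism has ratio less than $2$.
\end{Thm}

\begin{proof}
Consider a strategyproof mechanism with ratio $\rho\le2$. Put $m\ge3$ agents with set $\{F_2\}$ at $0$. Put one agent with set $\{F_1,F_2\}$ at each of $-1$ and $1$. Let $\varepsilon=2/m$.

Since $\OPT\le1$, the output $(y_1,y_2)$ has $|y_2|\le\varepsilon$. By symmetry assume $y_1\ge0$. Then the agent at $-1$ pays at least $1-\varepsilon$.

Change this agent's report to $\{F_1\}$. The new profile also has $\OPT\le1$, so its output $(y_1',y_2')$ has $|y_2'|\le\varepsilon$. Strategyproofness forces $|y_1'+1|\ge1-\varepsilon$. The social cost in the new profile is therefore at least
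\[
|y_1'+1|+\min\{|y_1'-1|,\,1-\varepsilon\}\ge2-2\varepsilon.
\]
Thus $\rho\ge2-4/m$ for every $m\ge3$.
\end{proof}

\subsection{The exact ratio of the mechanism of Li, Lu, Yao and Zhang}\label{sec:metric}

In this subsection, agents and facilities lie in an arbitrary metric space $(X,d)$. Write $\delta(x)=\min\{d(x,a),d(x,b)\}$ and $C(a,b)=\sum_i\delta(x_i)$. The mechanism of \cite{LLYZ} is Mechanism \ref{mech:sites} with sites that minimize $C$. Let $\beta=(1+\sqrt2)/2$.

\begin{Lem}\label{lem:metric}
For all $a,b,t\in X$ there is $\mu\in[0,1]$ such that, for every $x\in X$,
\[
\mu\,d(x,a)+(1-\mu)\,d(x,b)\le\beta\bigl(d(x,t)+\delta(x)\bigr).
\]
\end{Lem}

\begin{proof}
Let $p=d(t,a)$ and $q=d(t,b)$. By symmetry assume $p\ge q$. We may assume $p>0$, since otherwise $a=b$ and the claim is trivial. Put $s=p/(p+q)\ge1/2$ and $\mu=\max\{0,1-\beta s\}$. Then $\mu\le1/2$, and
\begin{equation}\label{eq:mu}
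(1-\mu)(p+q)\le\beta p,\qquad \mu p+(1-\mu)q\le\beta q.
\end{equation}
The first inequality says $1-\mu\le\beta s$. The second is clear if $\mu=0$. If $\mu>0$, it follows from $2\beta+1=2\sqrt2\,\beta$ and
\[
\beta(1-s)-\mu s-(1-\mu)(1-s)=2\beta s^2-(2\beta+1)s+\beta=\beta(\sqrt2\,s-1)^2\ge0.
\]

Let $H=d(x,t)+\delta(x)$, and let $Z$ be the left-hand side in the lemma. If $\delta(x)=d(x,b)$, then $H\ge q$ and $d(x,a)\le d(x,t)+p$. Using $\mu\le1-\mu$ and \eqref{eq:mu}, we get
\[
Z\le(1-\mu)H+\mu p=(1-\mu)(H-q)+\mu p+(1-\mu)q\le\beta H.
\]
If $\delta(x)=d(x,a)$, then $H\ge p$ and $d(x,b)\le d(x,t)+q$. In the same way,
\[
Z\le(1-\mu)(H+q)=(1-\mu)(H-p)+(1-\mu)(p+q)\le\beta H.\qedhere
\]
\end{proof}

\begin{Thm}\label{thm:metric}
In any metric space, suppose $C(a,b)\le\alpha\,C(t_1,t_2)$ for all $t_1,t_2\in X$. Then Mechanism \ref{mech:sites} has ratio at most $(1+\sqrt2)(1+\alpha)/2$. In particular, the ratio of the mechanism of \cite{LLYZ} on the line is exactly $1+\sqrt2$.
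\end{Thm}

\begin{proof}
Take any placement $(t_1,t_2)$ and define $S_1,S_2$ from it as in Section \ref{sec:prep}. Inequality \eqref{eq:mix} holds with $d$ in place of the distance on the line. Choose $\lambda_j=1-\mu_j$, where $\mu_j$ is given by Lemma \ref{lem:metric} for $t=t_j$. This yields
\[
\COST\le\beta\bigl(\SC(t_1,t_2)+C(a,b)\bigr).
\]
Since $C(a,b)\le\alpha\,C(t_1,t_2)\le\alpha\,\SC(t_1,t_2)$, the upper bound follows. For $\alpha=1$ it equals $1+\sqrt2$. The instances in \cite[Section 4.4]{LLYZ} have ratios tending to this value.
\end{proof}

\section{Generalization}\label{sec:k}

We return to the line and allow $k\ge3$ facilities. Each $p_i$ is now a nonempty subset of $\{F_1,\dots,F_k\}$. We first show that randomization does not avoid the linear loss found in \cite{Sha}.

\begin{Thm}\label{thm:klower}
For $k\ge3$ and $n\ge5$, every randomized strategyproof mechanism has ratio at least $(n-4)/6$ on instances with $n$ agents.
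\end{Thm}

\begin{proof}
Let $\rho$ be the ratio and let $m=\lfloor(n-3)/2\rfloor$. The instance consists of
\begin{itemize}
\item $n-3-m\ge m$ agents at $0$ with set $\{F_1,F_2\}$,
\item $m$ agents at $1$ with set $\{F_3\}$,
\item one agent at $m+1$ with set $\{F_1,F_2\}$,
\item two agents $A_1,A_2$ at $0$, where $A_j$ has set $\{F_j,F_3\}$.
\end{itemize}
The placement $(y_1,y_2,y_3)=(0,m+1,1)$ has social cost $1$, and this remains true if $A_1$ reports $\{F_1\}$. For an arbitrary placement, let
\[
c_j=\min\{|y_j|,|y_3|\},\qquad f=|y_3-1|,\qquad e=\min_{j=1,2}|y_j-(m+1)|.
\]
Thus $c_j$ is the true cost of $A_j$.

If $y_1,y_2\le1$, then $e\ge m$. Otherwise $c_1+c_2\ge\min\{1,|y_3|\}\ge1-f$. In both cases $m\le e+mf+m(c_1+c_2)$. The social cost is at least $e+mf$, so under truthful reports
\begin{equation}\label{eq:krand}
m\le\rho+m\,\mathbb E[c_1]+m\,\mathbb E[c_2].
\end{equation}

Now let $A_1$ report $\{F_1\}$, and let $\SC'$ be the social cost for this profile. Then
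\[
\SC'\ge m\min\{|y_1|,|y_2|\}+mf+e+|y_1|.
\]
If $|y_1|\le|y_2|$, then $mc_1\le m|y_1|\le\SC'$. If $|y_1|>|y_2|$, then $e+|y_1|\ge m$, so $mc_1\le m(1+f)\le\SC'$. Hence $m\,\mathbb E[c_1]\le\rho$ after this report.

By strategyproofness, the same bound holds when $A_1$ tells the truth. By symmetry it also holds for $A_2$. Now \eqref{eq:krand} gives $\rho\ge m/3\ge(n-4)/6$.
\end{proof}

For the upper bound, we build a hierarchy of clusters from the locations alone. Let $Y$ be the set of distinct agent locations and let $N=|Y|$. Rank the gaps between consecutive points of $Y$ as $g_1\le\dots\le g_{N-1}$. Put $G_j=g_1+\dots+g_j$, with $G_0=0$.

Call $j\in\{0,\dots,N-1\}$ a \emph{break} if $j=N-1$ or $g_{j+1}>3G_j$. In particular, $0$ is a break. A \emph{$j$-block} is a maximal run of points of $Y$ joined by gaps of rank at most $j$. Its length is at most $G_j$.

\begin{Mech}\label{mech:k}
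Start with the partition of $Y$ into singletons, with sites $s(\{x\})=x$.

For each pair of consecutive breaks $j<j'$, in increasing order, run the following phase. Close the gaps of ranks $j+1,\dots,j'$ one at a time, from left to right. Closing a gap merges the cluster $P$ on its left with the cluster $Q$ on its right. The new cluster gets the site $s(P\cup Q)=\min Q-G_j$.

This produces a sequence of partitions that ends with $\{Y\}$. Call a partition \emph{feasible} if the facilities can be assigned to its clusters so that every agent has a facility from his reported set in his own cluster. Take the first feasible partition and any such assignment, and place each facility at the site of its cluster.
\end{Mech}

\begin{Lem}\label{lem:chain}
Whenever $P$ and $Q$ are merged, $\max P<s(P\cup Q)\le\min Q$. Moreover, the distance from any $x\in Y$ to the site of its cluster never decreases.
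\end{Lem}

\begin{proof}
Consider a merge in phase $(j,j')$. The gap being closed exceeds $3G_j$, so
\[
\max P+2G_j<s(P\cup Q)\le\min Q.
\]
This proves the first claim. It also shows that every site lies in the convex hull of its cluster.

Gaps are closed from left to right, so $Q$ is a $j$-block. For $x\in Q$, the old distance is at most $G_j$ and the new one is at least $G_j$.

For $x\in P$, the new distance exceeds $2G_j$. If $P$ is a $j$-block, the old distance is at most $G_j$. Otherwise $P=P'\cup Q'$ was formed earlier in the same phase. If $x\in Q'$, the old distance is at most $2G_j$. If $x\in P'$, then $x<s(P)<s(P\cup Q)$.
\end{proof}

\begin{Thm}\label{thm:kupper}
Mechanism \ref{mech:k} is strategyproof and has ratio at most $4^kn/3$.
\end{Thm}

\begin{proof}
\textbf{Strategyproofness.} Suppose that an agent at $x$ lies, and that his nearest truly acceptable facility is then assigned to the cluster $Q$. Starting from the partition chosen after the lie, consider the first partition in which some cluster $E$ contains both $x$ and $Q$.

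We have $|x-s(E)|\le|x-s(Q)|$. Indeed, either $E=Q$, or $s(E)$ lies between $x$ and $s(Q)$ by Lemma \ref{lem:chain}.

The assignment chosen after the lie shows that the partition containing $E$ is feasible when this agent tells the truth. So with the truthful report, the mechanism stops at this partition or earlier. By Lemma \ref{lem:chain}, his cost is then at most $|x-s(E)|$, and the lie does not help.

\textbf{Approximation.} If the partition into singletons is feasible, the social cost is $0$. Otherwise the chosen partition arises in some phase $(j,j')$. Each of its clusters lies in a $j'$-block, so $\COST\le nG_{j'}$.

The partition into $j$-blocks is not feasible. Hence, in an optimal placement, some facility serves agents from two different $j$-blocks. This gives $\OPT\ge g_{j+1}\ge\frac34G_{j+1}$.

Also $\OPT\ge G_{N-k}$ if $N>k$. To see this, note that the agents served by one facility span an interval no longer than their total cost. These intervals cover $Y$, and there are at most $k$ of them, so they cover all but at most $k-1$ gaps.

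Thus $G_i\le\frac43\OPT$ for $i=\max\{j+1,N-k\}$. If $j'\le i$, then $G_{j'}\le G_i$. Otherwise no $q$ with $i\le q<j'$ is a break, so $G_{q+1}\le4G_q$ for each such $q$. Since $j'-i\le k-1$, in both cases $G_{j'}\le4^{k-1}\cdot\frac43\OPT$.
\end{proof}

\section{Conclusion}

For two facilities on a line, the optimal ratio of deterministic strategyproof mechanisms is $2$. It is attained by choosing two balanced sites before looking at the reports. The sites of \cite{LLYZ} give exactly $1+\sqrt2$, and for each fixed $k\ge3$ the optimal ratio is $\Theta(n)$ with or without randomization.

Two questions about two facilities remain open. The best randomized ratio on a line lies between $3/2$ \cite{Chen} and $2$. The best deterministic ratio over general metric spaces lies between $2$ and $1+\sqrt2$.

\end{document}
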